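# On the Non-Convergence of the Directly Extended ADMM for Doubly Nonnegative Programming

Claude

*Autonomous unpublished manuscript*

**Abstract.** The three-block alternating direction method of multipliers (ADMM) of Wen, Goldfarb and Yin is a standard method for doubly nonnegative programming, and its convergence on this class has been an open question. We show that it can fail for every penalty parameter, every dual step-length in $(0,2)$ and every order of the blocks. The failure occurs on an open set of problems and starting points, already with $3\times3$ matrices and two equality constraints. It also occurs on the doubly nonnegative relaxation of a weighted Motzkin–Straus formulation of the maximum clique problem. Thus three-block ADMM need not converge on semidefinite relaxations of combinatorial problems. Finally, we give an explicit rational problem with one equality constraint on which the unit-step method, started at zero, converges for no value of the penalty parameter. The proofs use no computer assistance.

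**Keywords.** Alternating direction method of multipliers; Doubly nonnegative programming; Multi-block splitting; Non-convergence

**AMS Subject Classification.** 90C22; 90C25; 65K05; 90C27

## 1 Introduction

Let $\mathbb S^n$ be the space of real symmetric $n\times n$ matrices with the trace inner product. Let $\mathbb S^n_+$ and $\mathbb N^n$ be its cones of positive semidefinite and of entrywise nonnegative matrices. We consider the doubly nonnegative (DNN) program

$$\min_X\{\langle C,X\rangle\mid \mathcal AX=b,\ X\in\mathbb S^n_+\cap\mathbb N^n\},\tag{1.1}$$

where $C\in\mathbb S^n$, $b\in\mathbb R^m$, and $\mathcal A:\mathbb S^n\to\mathbb R^m$ is linear and surjective. Its dual in minimization form is

$$\min_{y,Z,S}\{-\langle b,y\rangle\mid \mathcal A^*y+Z+S=C,\ Z\in\mathbb N^n,\ S\in\mathbb S^n_+\}.\tag{1.2}$$

A Karush–Kuhn–Tucker (KKT) point is a feasible tuple $(y,Z,S,X)$ with $\langle Z,X\rangle=\langle S,X\rangle=0$.

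Given a penalty parameter $\sigma>0$ and a step-length $\tau\in(0,2)$, the directly extended ADMM minimizes the augmented Lagrangian of (1.2) over one block at a time:

$$\begin{cases}
y^{k+1}=(\mathcal A\mathcal A^*)^{-1}\big(b/\sigma+\mathcal A(C-Z^k-S^k-X^k/\sigma)\big),\\
Z^{k+1}=\Pi_{\mathbb N^n}(C-\mathcal A^*y^{k+1}-S^k-X^k/\sigma),\\
S^{k+1}=\Pi_{\mathbb S^n_+}(C-\mathcal A^*y^{k+1}-Z^{k+1}-X^k/\sigma),\\
X^{k+1}=X^k+\tau\sigma(\mathcal A^*y^{k+1}+Z^{k+1}+S^{k+1}-C).
\end{cases}\tag{1.3}$$

We allow the first three steps to be taken in any fixed *order*, each using the latest values of the other blocks.

Scheme (1.3) was proposed by Wen, Goldfarb and Yin [13]. It underlies the solver SDPAD and is also known as ADAL+ [4]. It works well in practice but has no convergence guarantee. This led Sun, Toh and Yang [11] to design a convergent variant that updates $y$ twice per iteration. Cerulli, De Santis, Gaar and Wiegele [4, Section 1] record as open the convergence of three-block ADMMs on semidefinite relaxations of combinatorial problems.

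The known counterexamples do not decide these questions. Chen, He, Ye and Yuan [5] showed that three-block ADMM can diverge on a linear system with three nearly parallel columns. In (1.2), however, two blocks have identity coefficients and range over two prescribed cones. The closest work is that of Xu and Wang [14]. They give computer-certified periodic orbits, including an attracting one, for problems with identity blocks, as well as non-convergent orbits for small step-lengths. Their examples have two strongly convex quadratic objectives, so they are not of the form (1.2). Bravo Ferreira, Khoo and Singer [3] observed a numerical failure for another three-block splitting of a quadratic assignment relaxation. In the positive direction, Hong and Luo [8] obtain convergence under an error bound with a small, problem-dependent step-length.

An unstable solution alone would not settle the matter. The projections in (1.3) are not invertible, so iterates that leave a solution might later land on its stable manifold. We exclude this in two ways: by a trapping region and by an arithmetic obstruction.

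We say that (1.3) *oscillates* if its sequence is bounded, no accumulation point is a KKT point, and $\{X^k\}$ does not converge. Our main results are as follows, and each holds for all six orders.

- For every $n\ge3$, $\sigma>0$ and $\tau\in(0,2)$, the method oscillates on a nonempty open set of strictly feasible problems and starting points (Theorem 3.1).
- For every $\sigma>0$ and $\tau\in(0,2)$, it can oscillate on a DNN relaxation of the maximum weight clique problem. The graph is a star and the only equality constraint is $\sum_{i,j}X_{ij}=1$ (Theorem 4.1).
- For every $\tau\in(0,2)$, there is a single problem on which the method, started at zero, fails to converge for every $\sigma>0$. For $\tau=1$ its data are explicit rational numbers (Theorem 5.1).

#### Organization

Section 2 analyzes a piecewise linear model of (1.3). Section 3 realizes the model by DNN programs, and Section 4 treats the clique relaxation. Section 5 deals with the zero starting point. We conclude in Section 6.

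#### Notation

- $\Pi_{\mathbb K}$ is the metric projection onto a closed convex set $\mathbb K$, and $t_+:=\max\{t,0\}$.
- $E$ is the all-ones matrix, with its order as a subscript when needed, and $e_i$ is a coordinate vector.
- Throughout, $f(\lambda):=\lambda(\lambda-1+\tau)$ and $g(\lambda):=(1+\tau)\lambda-1$. Note that $f-g=(\lambda-1)^2$.

## 2 A Piecewise Linear Model

Let $\mathbb H$ be a Euclidean space of dimension $d$. A *configuration* consists of unit vectors $a,z$ and subspaces $\mathbb Y_0,\mathbb T$ such that $\mathbb Y_0$ is orthogonal to $a$, $z$ and $\mathbb T$, and

$$\mathbb H=\mathbb Y\oplus\mathbb Rz\oplus\mathbb T,\qquad \mathbb Y:=\mathbb Ra\oplus\mathbb Y_0.$$

These sums are direct but need not be orthogonal. The associated model $\mathcal M$ maps $u=(Y,Z,S,X)\in\mathbb H^4$ to

$$\begin{aligned}
Y^+&=-\Pi_{\mathbb Y}(X+Z+S), & Z^+&=\max\{-\langle z,X+Y^++S\rangle,-1\}\,z,\\
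S^+&=-\Pi_{\mathbb T}(X+Y^++Z^+), & X^+&=X+\tau(Y^++Z^++S^+),
\end{aligned}$$

and analogously for the other orders. Its values lie in $\mathbb U:=\mathbb Y\times\mathbb Rz\times\mathbb T\times\mathbb H$.

Let $\mathcal J$ be the linear map obtained by dropping the bound $-1$. Write the $Z$-component of $\mathcal Ju$ as $-\ell(u)z$. Then

$$\mathcal M(u)=\mathcal Ju+(\ell(u)-1)_+\,h,\tag{2.1}$$

where $h\in\mathbb U$ is the change in the output caused by adding $z$ to the result of the $Z$-step.

### 2.1 Spectral Properties

Define

$$\alpha:=\|\Pi_{\mathbb T}a\|^2,\qquad \beta:=\|\Pi_{\mathbb T}z\|^2,\qquad c:=\langle a,z\rangle,\qquad \gamma:=\langle\Pi_{\mathbb T}a,z\rangle,$$

$$p(\mu):=(\mu-\alpha)(\mu-\beta)+(c-\gamma)(\gamma-c\mu).\tag{2.2}$$

**Lemma 2.1.** *For each of the six orders, the following hold.*

**(a)** *The characteristic polynomial of $\mathcal J$ on $\mathbb U$ is $f^{d-2}g^2p(f/g)$. The remaining eigenvalues of $\mathcal J$ are zero.*

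**(b)** *With $\mu=f(\lambda)/g(\lambda)$, one has the identity of rational functions*

$$\ell\big((\lambda-\mathcal J)^{-1}h\big)=1-\frac{\lambda(\lambda-1)(\mu-\alpha)}{g(\lambda)\,p(\mu)}.$$

**(c)** *Both roots of $p$ lie in the open unit disc.*

*Proof.* Write $x=(Y,Z,S)\in\mathbb Y\times\mathbb Rz\times\mathbb T$, and let $\mathcal Gx:=Y+Z+S$. The map $\mathcal G$ is a bijection onto $\mathbb H$. Split $\mathcal G^*\mathcal G=\mathcal L+\mathcal R$, where $\mathcal R$ is the strictly upper block triangular part for the chosen order. On $\mathbb U$, the map $\mathcal J$ reads

$$\mathcal Lx^+=-\mathcal Rx-\mathcal G^*X,\qquad X^+=X+\tau\mathcal Gx^+.$$

Take first the order $(Y,Z,S)$. In $\mathcal L+\rho\mathcal R$, the subspace $\mathbb Y_0$ contributes an identity block. Eliminating the block $\mathbb T$ leaves the Schur complement

$$\begin{pmatrix}1-\rho\alpha&\rho(c-\gamma)\\ c-\rho\gamma&1-\rho\beta\end{pmatrix}$$

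in the coordinates along $a$ and $z$. Hence

$$\det(\mathcal L+\rho\mathcal R)=\rho^2p(1/\rho),\qquad \big[(\mathcal L+\rho\mathcal R)^{-1}\big]_{zz}=\frac{1-\rho\alpha}{\rho^2p(1/\rho)}.\tag{2.3}$$

Moving the first block to the last position conjugates $\mathcal L+\rho\mathcal R$ by a diagonal matrix. Reversing the order transposes it. Therefore (2.3) holds for all orders.

**(a)** Since $\det\mathcal L=1$, eliminating $X$ shows that the characteristic polynomial is

$$(\lambda-1)^d\det\Big(\lambda\mathcal L+\mathcal R+\frac{\tau\lambda}{\lambda-1}(\mathcal L+\mathcal R)\Big)=\det(f\mathcal L+g\mathcal R).$$

Now use (2.3) with $\rho=g/f$, and recall that $\mathcal J$ maps $\mathbb H^4$ into $\mathbb U$.

**(b)** Let $u=(x,X)$ satisfy $\lambda u=\mathcal Ju+h$, and let $\zeta z$ be its $Z$-component. Then $\ell(u)=1-\lambda\zeta$. The same elimination gives $(f\mathcal L+g\mathcal R)x=(\lambda-1)(0,z,0)$, so (2.3) determines $\zeta$ and yields the formula.

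**(c)** By (2.3), the roots of $p$ are eigenvalues of $-\mathcal L^{-1}\mathcal R$. This is the block Gauss–Seidel matrix of the positive definite operator $\mathcal G^*\mathcal G$, so its spectral radius is below one by the Ostrowski–Reich theorem [12]. ∎

**Remark 2.1.** The elimination of a linear block by a Schur complement, and the factor $1-\tau$ by which its multiplier residual evolves, are due to Chen, Li, Sun and Toh [6, Section 4]; see also [11]. That factor is the nonzero root of $f$ when $\tau\ne1$. In [6] the elimination produces a self-adjoint proximal term. Here the remaining $2\times2$ matrix allows $p$ to have non-real roots.

If $\mu_1,\mu_2$ are the roots of $p$, then $g^2p(f/g)=(f-\mu_1g)(f-\mu_2g)$. To locate the roots of these factors, put

$$\Phi(\mu):=4\tau(\operatorname{Im}\mu)^2-4(1-\operatorname{Re}\mu)|1-\mu|^2+(2+\tau)|1-\mu|^4.$$

**Lemma 2.2.** *Let $|\mu|<1$. One root of $f-\mu g$ lies in the open unit disc. If $\lambda$ is the other root, then $|\lambda|-1$ has the sign of $\Phi(\mu)$.*

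*Proof.* We have $f-\mu g=\lambda^2-s\lambda+\mu$ with $s=1-\tau+(1+\tau)\mu$. Its roots satisfy $|\lambda_1\lambda_2|<1$. Expanding in the roots on one side and in $\mu$ on the other gives

$$(1-|\lambda_1|^2)(1-|\lambda_2|^2)\,|1-\lambda_1\bar\lambda_2|^2=(1-|\mu|^2)^2-|s-\bar s\mu|^2=-\tau\Phi(\mu).$$

The assertion follows. ∎

### 2.2 A Trapping Region

**Definition 2.1.** A configuration is called

- *unstable* if $p$ has a non-real root $\mu$ with $\Phi(\mu)>0$;
- *critical* if $p$ has a root $\mu$ with $\operatorname{Im}\mu>0$ and $\operatorname{Re}\mu\ge\alpha$, and $f-\mu g$ has a root $\lambda$ of modulus one that is not a root of unity;
- *trapping* if, for each order, there are a compact set $\Sigma\subset\mathbb H^4$, an open set $O\subset\Sigma$ meeting $\mathbb U$, and numbers $\delta,\nu>0$ with the following property. If a map differs from $\mathcal M$ by at most $\delta$ on $\Sigma$, then each of its orbits starting in $O$ stays in $\Sigma$ and satisfies $\|u^{k+1}-u^k\|\ge\nu$ for all $k$.

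The next result says that the bound in the $Z$-step stops a slowly expanding rotation from growing. Xu and Wang [14] describe their period-66 orbit by a similar picture.

**Proposition 2.1.** *If a sequence of unstable configurations converges to a critical one, then all but finitely many of its members are trapping.*

*Proof.* Fix an order. Steps 1–3 concern the critical configuration.

**Step 1: coordinates.** By Lemmas 2.1 and 2.2, $\lambda$ and $\bar\lambda$ are simple eigenvalues of $\mathcal J$, and all others lie in the open unit disc. Let $\mathcal Q$ be the spectral projector for $\lambda$, and set

$$\xi(u):=2\ell(\mathcal Qu),\qquad v(u):=u-\mathcal Qu-\bar{\mathcal Q}u.$$

Then $\ell(u)=\operatorname{Re}\xi(u)+\ell(v(u))$.

We have $(f/g)'=(\lambda-1)(g+\tau)/g^2$. Taking the residue in Lemma 2.1(b) therefore gives

$$\xi(h)=-\lambda\kappa,\qquad \kappa:=\Big(1-i\,\frac{\operatorname{Re}\mu-\alpha}{\operatorname{Im}\mu}\Big)B,\qquad B:=1-\frac{\tau}{g(\lambda)+\tau}.$$

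Since $|\lambda|=1$, we also have

$$1-\mu=\frac{|\lambda-1|^2}{1+\tau-\bar\lambda}.\tag{2.4}$$

Thus $\operatorname{Im}\lambda>0$, which implies $\operatorname{Im}B>0$. Moreover $|g(\lambda)+\tau|\ge\min\{2,2\tau\}>\tau$, so $\operatorname{Re}B>0$. As $\operatorname{Re}\mu\ge\alpha$, we conclude that $\operatorname{Re}\kappa>0$.

In particular $\xi\not\equiv0$, and $(\xi,v)$ are linear coordinates on $\mathbb H^4$. By (2.1), orbits of $\mathcal M$ satisfy

$$\xi^{k+1}=\lambda(\xi^k-\kappa\omega_k),\qquad v^{k+1}=\mathcal Jv^k+\omega_kv(h),\qquad \omega_k:=(\ell(u^k)-1)_+.$$

Choose a norm $|\cdot|_*$ on the stable subspace and $\vartheta<1$ such that $|\mathcal Jv|_*\le\vartheta|v|_*$ and $|\ell(v)|\le|v|_*$. Put

$$M:=1+2|v(h)|_*,\qquad \Sigma_\varepsilon:=\{u\mid|\xi(u)|\le1+\varepsilon,\ |v(u)|_*\le\varepsilon\},$$

and fix $N\ge1$ with $\vartheta^NM\le1$.

**Step 2: attraction.** We claim that, for all small $\varepsilon>0$, an orbit starting in $\Sigma_\varepsilon$ stays in $\Sigma_{M\varepsilon}$ and satisfies $v^k\to0$ and $\lim|\xi^k|\le1$.

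A step with $\omega_k=0$ preserves $\Sigma_\varepsilon$. Suppose that $u^k\in\Sigma_\varepsilon$ and $\omega_k>0$. Then $\omega_k\le2\varepsilon$ and $\operatorname{Re}\xi^k>1-\varepsilon$, so $\xi^k=1+O(\sqrt\varepsilon)$. For small $\varepsilon$ it follows that

$$|\xi^{k+1}|^2\le|\xi^k|^2-\omega_k\operatorname{Re}\kappa,\qquad |v^{k+1}|_*\le M\varepsilon.\tag{2.5}$$

Inductively, for $j=1,\dots,N$, we get $\ell(u^{k+j})=\operatorname{Re}\lambda^j+O(\sqrt\varepsilon)<1$ and hence $\omega_{k+j}=0$. Therefore $u^{k+N+1}\in\Sigma_\varepsilon$, and the orbit never leaves $\Sigma_{M\varepsilon}$.

By (2.5), $\sum_k\omega_k<\infty$. Hence $v^k\to0$, and $\lambda^{-k}\xi^k$ has a limit $\xi^\infty$. The powers of $\lambda$ are dense in the unit circle, so $\limsup\omega_k=(|\xi^\infty|-1)_+$. This forces $|\xi^\infty|\le1$ and proves the claim.

**Step 3: an upper bound under perturbation.** Fix $\varepsilon$ so small that Step 2 applies and, on $\Sigma:=\Sigma_{2M\varepsilon}$,

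$$|\ell-\operatorname{Re}\xi|<\tfrac14,\qquad |\xi(h)|\,(\ell-1)_+<\tfrac1{16}|\lambda-1|.\tag{2.6}$$

Every orbit from $\Sigma_\varepsilon$ enters the interior of $\Sigma_{\varepsilon/(2M)}$ and then remains in $\Sigma_{\varepsilon/2}$. By continuity and compactness, $\mathcal M^{N_1}(\Sigma_\varepsilon)\subset\Sigma_{\varepsilon/2}$ for some $N_1$.

Since $\mathcal M$ is Lipschitz, there is $\delta_0>0$ with the following property. For any map within $\delta_0$ of $\mathcal M$ on $\Sigma$, an orbit from $\Sigma_\varepsilon$ stays in $\Sigma$ for $N_1$ steps and is then back in $\Sigma_\varepsilon$. Such an orbit stays in $\Sigma$ forever.

**Step 4: a lower bound.** Use primes for an unstable configuration close to the critical one. Its eigenvalue $\lambda'$ near $\lambda$ satisfies $1<|\lambda'|<2$. By continuity, $\mathcal M'$ is within $\delta_0/2$ of $\mathcal M$ on $\Sigma$, and (2.6) holds there for the primed quantities.

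Let $u\in\Sigma$ with $|\xi'(u)|\ge1/2$. If $\ell'(u)\le1$, then $\xi'(\mathcal M'u)=\lambda'\xi'(u)$. Otherwise (2.6) gives $|\xi'(u)|>3/4$ and $|\xi'(\mathcal M'u)|\ge9/16$. In both cases

$$|\xi'(\mathcal M'u)|\ge\min\{\tfrac9{16},\tfrac12|\lambda'|\}>\tfrac12,\qquad |\xi'(\mathcal M'u)-\xi'(u)|\ge\tfrac7{16}|\lambda'-1|.$$

Hence, for a sufficiently small $\delta\le\delta_0/2$, orbits of any $\delta$-perturbation of $\mathcal M'$ that start in

$$O:=\{u\in\operatorname{int}\Sigma_\varepsilon\mid|\xi'(u)|>1/2\}$$

stay in $\Sigma\cap\{|\xi'|\ge1/2\}$, and their increments are bounded below.

Finally, the real eigenplane of $\lambda',\bar\lambda'$ lies in $\mathbb U'$. Its point with $\xi'=3/4$ is close to the corresponding point for the critical configuration, so it belongs to $O$. ∎

## 3 Oscillation on an Open Set of Problems

### 3.1 Realizing the Model

Let $\mathbb H\subseteq\mathbb S^n$ be the subspace fixed by a group of simultaneous row and column permutations. The trivial group is allowed. Both projections in (1.3) map $\mathbb H$ into itself. So the iterates stay in $\mathbb H$ whenever $C$, the range of $\mathcal A^*$ and the starting matrices lie in $\mathbb H$.

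**Assumption 3.1.** The matrices $\bar X,\bar Z,\bar S\in\mathbb H$ and the map $\mathcal A$ satisfy the following conditions.

1. $\bar X,\bar S\in\mathbb S^n_+$, $\bar X\bar S=0$ and $\bar X+\bar S\succ0$.
2. $\bar X,\bar Z\in\mathbb N^n$ have complementary supports, and $\|\bar Z\|=1$. Every matrix in $\mathbb H$ is constant on the support of $\bar Z$.
3. Let $P$ be the orthogonal projector onto the range of $\bar X$. Then $\mathbb Y=\operatorname{Range}(\mathcal A^*)$, $z=\bar Z$ and $\mathbb T=\{H\in\mathbb H\mid PHP=0\}$ belong to a configuration in $\mathbb H$.

For $\eta,r,R>0$ and $\bar y\in\mathbb R^m$, consider the data

$$b=\sigma\eta r\,\mathcal A\bar X,\qquad C=\mathcal A^*\bar y+\eta(\bar Z+R\bar S).\tag{3.1}$$

The point $(y^*,Z^*,S^*,X^*)=(\bar y,\eta\bar Z,\eta R\bar S,\sigma\eta r\bar X)$ is a KKT point. We use the variables

$$u=\eta^{-1}\big(\mathcal A^*y-\mathcal A^*y^*,\ Z-Z^*,\ S-S^*,\ (X-X^*)/\sigma\big),\tag{3.2}$$

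and regard an iteration as a map on $\mathbb H^4$.

**Lemma 3.1.** *Under Assumption 3.1, this map converges to $\mathcal M$, uniformly on bounded sets, as $r\to\infty$ and $R/r\to\infty$.*

*Proof.* The $y$-step and the multiplier step are exactly those of the model. In each cone step, let $H$ be minus the sum of the other three current components of $u$. It ranges over a bounded set.

The $Z$-step returns $\Pi_{\mathbb N^n}(\bar Z-r\bar X+H)-\bar Z$. For large $r$, this vanishes off the support of $\bar Z$. On the support, $H$ agrees with $\langle H,z\rangle z$. So the result is $\max\{\langle H,z\rangle,-1\}z$.

For the $S$-step, write the Moreau decomposition

$$R\bar S-r\bar X+H=(R\bar S+\Delta_S)-(r\bar X+\Delta_X).$$

The step returns $\Delta_S$. We have $\Delta_S-\Delta_X=H$, and both terms have norm at most $\|H\|$ by nonexpansiveness. Complementarity gives

$$R\bar S\Delta_X+r\Delta_S\bar X+\Delta_S\Delta_X=0.$$

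Multiplying on the left by $P$ yields $P\Delta_SP=O(1/r)$. Dividing the identity by $R$ yields $(I-P)\Delta_X=O(r/R)$. Therefore

$$\Delta_S=H+P\Delta_XP+O(r/R)=H-PHP+O(1/r+r/R).$$

Since $H-PHP=\Pi_{\mathbb T}H$, the proof is complete. ∎

**Proposition 3.1.** *Suppose that Assumption 3.1 holds with a trapping configuration, and that $r$ and $R/r$ are sufficiently large. Then, for each order, (1.3) oscillates from a nonempty relatively open set of starting points with matrix components in $\mathbb H$. The same set works for all data in $\mathbb H$ sufficiently close to $\mathcal A$ and (3.1).*

*Proof.* By Lemma 3.1, the iteration is within $\delta/2$ of $\mathcal M$ on $\Sigma$. Keep the shifts and scales in (3.2) fixed and perturb the data. By continuity, the iteration stays within $\delta$ of $\mathcal M$. As $O$ meets $\mathbb U$, a small open set of starting points is mapped into $O$ for all these data.

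The resulting sequences are bounded, and their increments in the variables $u$ are at least $\nu$. KKT points are fixed points of the continuous iteration map, so none of them is an accumulation point.

Suppose that $\{X^k\}$ converges. Then the sum of the first three components of $u^k$ is eventually $O(\delta)$. These components are within $\delta$ of $\mathbb Y\times\mathbb Rz\times\mathbb T$, on which $\mathcal G$ is injective. So each of them is eventually $O(\delta)$, and hence so is $\|u^{k+1}-u^k\|$. We may take $\delta$ as small as we wish while keeping $\nu$ fixed, which gives a contradiction. ∎

### 3.2 The Construction

**Theorem 3.1.** *Let $n\ge3$, $m=n(n-1)/2-1$, $\sigma>0$ and $\tau\in(0,2)$. There is a nonempty open set $\mathcal D$ of data $(\mathcal A,b,C)$ with the following properties.*

**(a)** *For each order, there is a nonempty open set of starting points from which (1.3) oscillates on every problem in $\mathcal D$.*

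**(b)** *Problems (1.1) and (1.2) are strictly feasible for all data in $\mathcal D$. Some problem in $\mathcal D$ has a unique KKT point, which is strictly complementary for both cones.*

*Proof.* **(a)** We take $\mathbb H=\mathbb S^n$ and embed three nearly parallel lines, the source of the instability in [5].

Let $\lambda=\varrho e^{i\theta}$ and $\mu=f(\lambda)/g(\lambda)$. For $\varrho=1$, (2.4) gives

$$1-\mu=\theta^2/\tau-i\theta^3/\tau^2+O(\theta^4).$$

Put $c_1:=\sqrt{\operatorname{Re}\mu}$. We seek $c>c_2>0$ such that

$$c^2+c_2^2=c_1^2+|\mu|^2,\qquad c\,c_1c_2=|\mu|^2.\tag{3.3}$$

They exist provided that

$$c_1^2+|\mu|^2-2|\mu|^2/c_1=c_1^2(1-c_1)^2-(2/c_1-1)(\operatorname{Im}\mu)^2$$

is positive. The two terms on the right have orders $\theta^4$ and $\theta^6$. So we can fix a small $\theta>0$, with $\theta/\pi$ irrational, such that (3.3) is solvable for all $\varrho$ near $1$. The solution is continuous in $\varrho$.

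The symmetric $3\times3$ matrix with unit diagonal and off-diagonal entries $c,c_1,c_2$ has determinant $|1-\mu|^2>0$, by (3.3). As $c_1<1$, it is positive definite. In particular $c_2<1$.

Choose a unit vector $w=(w_1,w_2,-w_3,0,\dots,0)^T$ with $w_1,w_2,w_3>0$ and

$$w_1^2+w_2^2-2w_1^2w_2^2=c_2^2.$$

This can be done continuously in $\varrho$ by fixing a small $w_2$. Put $x_1=w_3e_1+w_1e_3$, $x_2=w_3e_2+w_2e_3$ and $x_0=\sum_{j\ge4}e_j$, and define

$$\bar S=ww^T,\qquad \bar Z=\frac{e_1e_2^T+e_2e_1^T}{\sqrt2},$$

$$\bar X=x_0x_0^T+\sum_{i=1}^2\Big(x_ix_i^T+\sum_{j\ge4}(x_i+e_j)(x_i+e_j)^T\Big).$$

The range of $\bar X$ is $w^\perp$, and its only zero entries are $(1,2)$ and $(2,1)$. So the first two parts of Assumption 3.1 hold, with $\dim\mathbb T=n$ and

$$\|\Pi_{\mathbb T}z\|^2=2\|zw\|^2-(w^Tzw)^2=c_2^2.$$

Write $z=c_2s+\sqrt{1-c_2^2}\,H_1$ with unit vectors $s\in\mathbb T$ and $H_1\in\mathbb T^\perp$. Choose a unit vector $H_2\in\mathbb T^\perp$ orthogonal to $H_1$. By the positive definiteness above, there is a unit vector $a\in\operatorname{span}\{s,H_1,H_2\}$ with

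$$\langle a,s\rangle=c_1,\qquad\langle a,z\rangle=c,\qquad\langle a,H_2\rangle>0.$$

Let $\mathbb Y_0=\mathbb T^\perp\cap\{H_1,H_2\}^\perp$, and let the constraint matrices be a basis of $\mathbb Y$. Then $\dim\mathbb Y=m$ and Assumption 3.1 holds. All subspaces and vectors can be chosen continuously for $\varrho$ near $1$.

For this configuration $\alpha=c_1^2$, $\beta=c_2^2$ and $\gamma=c_1c_2$. By (2.2) and (3.3), the roots of $p$ are $\mu$ and $\bar\mu$, and $\operatorname{Re}\mu=\alpha$. The configuration is therefore critical for $\varrho=1$ and unstable for $\varrho$ slightly above $1$. Propositions 2.1 and 3.1 give (a).

**(b)** Consider the data (3.1), for which the displayed KKT point is strictly complementary. Recall that $\mathbb S^n=\mathbb Y\oplus\mathbb Rz\oplus\mathbb T$.

Any primal solution differs from $X^*$ by a matrix orthogonal to all three summands, so it equals $X^*$. Any dual solution has $Z\in\mathbb Rz$ and $S\in\mathbb T$, so it is unique as well.

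There is $H\perp\mathbb Y$ with $\langle z,H\rangle=w^THw=1$. For small $\varepsilon>0$, the matrix $X^*+\varepsilon H$ is feasible, positive definite and entrywise positive.

Next write $P=\mathcal A^*y'+\zeta z+S'$ with $S'\in\mathbb T$. For small $\varepsilon>0$, the point

$$\big(y^*-\varepsilon y',\ Z^*-\varepsilon\zeta z,\ S^*+\varepsilon(P-S')\big)$$

is dual feasible, and its last component is positive definite. Moving a small multiple of $E$ from that component to the second one makes the point strictly feasible.

Strict feasibility persists under small changes of the data, because $\mathcal A$ is surjective. ∎

## 4 A Relaxation of the Maximum Weight Clique Problem

Let a graph have positive vertex weights $w_i$. Call a symmetric matrix $B$ *admissible* if

- $B_{ii}=1/w_i$ for every vertex $i$;
- $B_{ij}=0$ for adjacent vertices;
- $2B_{ij}\ge B_{ii}+B_{jj}$ for distinct nonadjacent vertices.

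Gibbons, Hearn, Pardalos and Ramana [7] proved that, for every admissible $B$, the minimum of $x^TBx$ over the standard simplex is the reciprocal of the maximum clique weight. The DNN relaxation of this formulation (see [1]) is

$$\min_X\{\langle B,X\rangle\mid\langle E,X\rangle=1,\ X\in\mathbb S^n_+\cap\mathbb N^n\}.\tag{4.1}$$

Both (4.1) and its dual are strictly feasible. We now have no freedom in choosing the constraint.

**Theorem 4.1.** *Let $\tau\in(0,2)$, and let $q$ be sufficiently large. For every $\sigma>0$, there are weights on the star with $q$ leaves and an admissible matrix $B$ such that (1.3), applied to (4.1), oscillates for each order. It does so from a nonempty relatively open set of starting points invariant under permutations of the leaves.*

*Proof.* **Step 1: the data.** Index the centre by $0$, and let $\mathbb H$ be the four-dimensional space of matrices invariant under permutations of the leaves. Let $\mathbf 1$ be the indicator vector of the leaves. Regard $I_q$ and $E_q$ as supported on the leaves.

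For $w,\Lambda,\varsigma>0$, the matrix

$$B=\Lambda\big(w^{-1}e_0e_0^T+E_q+\varsigma(E_q-I_q)\big)$$

is admissible for the weights $w/\Lambda$ at the centre and $1/\Lambda$ at the leaves. Define

$$\bar X=\frac1{q(1+w)^2}\sum_{i=1}^q(we_0+e_i)(we_0+e_i)^T,$$

$$\bar Z=\frac{E_q-I_q}{\sqrt{q(q-1)}},\qquad \bar S=\frac{(e_0-w\mathbf 1)(e_0-w\mathbf 1)^T}{w(1+w)}.$$

These matrices satisfy the first two parts of Assumption 3.1. Moreover $\langle E,\bar X\rangle=1$ and

$$B=\frac{\Lambda}{1+w}E+\eta\bar Z+\Lambda\bar S,\qquad \eta:=\Lambda\varsigma\sqrt{q(q-1)}.$$

Thus (4.1) has the form (3.1) with $r=1/(\sigma\eta)$ and $R/r=\sigma\Lambda$. Both ratios become large if we first take $\Lambda$ large and then $\varsigma$ small. By Proposition 3.1, it remains to find $w$ that gives a trapping configuration.

**Step 2: the configuration.** Here $a=E/(q+1)$ and $\mathbb Y_0=\{0\}$. An orthonormal basis of the complement of $\mathbb T$ in $\mathbb H$ is

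$$xx^T,\quad \frac{I_q-E_q/q}{\sqrt{q-1}},\qquad\text{where } x=\frac{qwe_0+\mathbf 1}{\sqrt{q(1+qw^2)}}.$$

The projections of $a$ and $z$ onto this plane have coordinates $(a_1,0)$ and $(z_1,-q^{-1/2})$, where

$$a_1=\frac{q(1+w)^2}{(q+1)(1+qw^2)},\qquad z_1=\frac{\sqrt{1-1/q}}{1+qw^2}.$$

They are linearly independent, so the third part of Assumption 3.1 holds. We have

$$\alpha=1-a_1^2,\qquad \beta=1-z_1^2-\frac1q,\qquad c=\frac{\sqrt{q(q-1)}}{q+1},\qquad c-\gamma=a_1z_1.$$

The roots of $p$ are $\alpha+\chi\pm\sqrt{\chi^2-p(\alpha)}$, where

$$2\chi=a_1^2-z_1^2-\frac1q+ca_1z_1,\qquad p(\alpha)=a_1^2z_1(ca_1-z_1).$$

Put $\varepsilon=q^{-1/4}$ and $w=\varepsilon/t$ with $t\in[1/2,2]$. Uniformly in $t$,

$$a_1=t^2\varepsilon^2+2t\varepsilon^3+O(\varepsilon^4),\qquad z_1=t^2\varepsilon^2+O(\varepsilon^4),\qquad c=1+O(\varepsilon^4).$$

Consequently

$$2\chi=(t^4-1)\varepsilon^4+O(\varepsilon^5),\qquad p(\alpha)=2t^7\varepsilon^9+O(\varepsilon^{10}),\tag{4.2}$$

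and both roots of $p$ are $1+O(\varepsilon^4)$.

**Step 3: crossing the unit circle.** For large $q$, let $t_0$ be the largest zero of $\chi$ in $[1/2,2]$. Then $\chi>0$ on $(t_0,2]$. By (4.2), the function $p(\alpha)-\chi^2$ is positive at $t_0$ and negative at $2$. Let $t_2$ be its first zero after $t_0$. On $[t_0,t_2)$, the polynomial $p$ has a root $\mu(t)$ with $\operatorname{Im}\mu>0$ and $\operatorname{Re}\mu\ge\alpha$.

At $t_0$ we have $\Phi(\mu)=4\tau p(\alpha)+O(\varepsilon^{12})>0$. At $t_2$ the root is real and slightly below $1$, so

$$\Phi(\mu)=(1-\mu)^3\big((2+\tau)(1-\mu)-4\big)<0.$$

Let $t_1\in(t_0,t_2)$ be the first zero of $\Phi(\mu(t))$. The configurations with $t\in[t_0,t_1)$ are unstable. At $t_1$, Lemma 2.2 gives a non-real root $\lambda$ of $f-\mu g$ with $|\lambda|=1$.

**Step 4: $\lambda$ is not a root of unity.** The coefficients of $p$ are rational functions of $w$ over $\mathbb Q$, with degrees bounded independently of $q$. When the roots are non-real, $\Phi(\mu)$ is a fixed polynomial in these coefficients and $\tau$. The resulting rational function of $w$ is not identically zero, since it is positive at $t_0$.

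Hence $w=\varepsilon/t_1$ is algebraic over $\mathbb Q(\tau)$, of degree bounded independently of $q$. The same is then true of $\lambda$.

Only finitely many roots of unity have degree below a given bound over $\mathbb Q(\tau)$. Indeed, a primitive $j$-th root has degree $\varphi(j)$ if $\tau$ is transcendental, and degree at least $\varphi(j)/[\mathbb Q(\tau):\mathbb Q]$ otherwise. Here $\varphi$ is Euler's function.

On the other hand, $\lambda\ne1$ and $|\lambda-1|^2=|1-\mu|\,|g(\lambda)|\to0$ as $q\to\infty$. So $\lambda$ is not a root of unity when $q$ is large. The configuration at $t_1$ is critical, and Proposition 2.1 completes the proof. ∎

## 5 Failure from the Zero Starting Point

So far the problem has depended on $\sigma$, and the starting points have been chosen. We now remove both features.

Let $n=N^2$ and $K=I_N\otimes E_N$. For $t>0$, consider

$$\min_X\{\langle K,X\rangle\mid\langle A,X\rangle=1,\ X\in\mathbb S^n_+\cap\mathbb N^n\},\qquad A:=K+tI+\frac{E}{4N}.\tag{5.1}$$

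The matrix $A$ is positive definite and entrywise positive. Hence the feasible set is compact, and both (5.1) and its dual are strictly feasible.

**Theorem 5.1.** *Suppose that one of the following holds.*

**(i)** *$\tau=1$, $N=10$ and $t=1/2$.*

**(ii)** *$\tau\in(0,2)$, $N$ is sufficiently large, and $t$ is sufficiently close to $1/2$ and transcendental over $\mathbb Q(\tau)$. If $\tau\ge1$, one may take $N=10$.*

*Let $y^0$ be an integer, and let $Z^0,S^0,X^0$ be integer combinations of $I,K,E$, for example all zero. Then, for every $\sigma>0$ and every order, the sequence generated by (1.3) on (5.1) does not converge.*

The proof combines two familiar devices. One is Galois conjugation of eigenvectors, as used for linear loops in [2]. The other is control of denominators along piecewise affine orbits, as in [9].

### 5.1 The Linearization

The space $\mathbb H=\operatorname{span}\{I,K,E\}$ has the two orthogonal bases

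$$\{I,\ K-I,\ E-K\}\quad\text{and}\quad\{E/N^2,\ K/N-E/N^2,\ I-K/N\}.\tag{5.2}$$

The first consists of $0$–$1$ matrices with disjoint supports, and the second of mutually orthogonal projectors. The two cone projections replace the negative coordinates by zero in the first and second basis, respectively. Hence all iterates lie in $\mathbb H$.

Put $z_0=K-I$, $s_0=K-E/N$ and $\iota=t+5/4$. Then $A+tz_0+s_0/4=\iota K$, and a KKT point is

$$y^*=\frac1\iota,\qquad Z^*=\frac{t}{\iota}z_0,\qquad S^*=\frac{s_0}{4\iota},\qquad X^*=\frac{NI+E-K}{\iota N^3}.\tag{5.3}$$

It is strictly complementary for both cones. It is the only KKT point in $\mathbb H$, because $A,z_0,s_0$ form a basis of $\mathbb H$.

Near (5.3), the iteration in the variables $(yA,Z,S,X/\sigma)$ is affine. Its linear part is the map $\mathcal J$ of the configuration

$$a=A/\|A\|,\qquad z=z_0/\|z_0\|,\qquad \mathbb T=\mathbb Rs_0,\qquad \mathbb Y_0=\{0\}.$$

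With $\omega:=N^2+N(t^2+2t+9/16)+t/2$, direct calculation gives

$$\|A\|^2=N\omega,\qquad \|z_0\|^2=\|s_0\|^2=N^2(N-1),\qquad \langle z_0,s_0\rangle=N(N-1)^2,$$

$$\langle A,z_0\rangle=N(N-1)(N+\tfrac14),\qquad \langle A,s_0\rangle=N(N-1)(N+t).$$

Substitution into (2.2) yields $\beta=(1-1/N)^2$ and

$$p(0)=\frac{(N-1)^2(N+t)(N+1/4)}{N^2\omega},\qquad p(1)=\frac{\iota^2}{\omega}.\tag{5.4}$$

Let $\mathbb F=\mathbb Q$ in case (i) and $\mathbb F=\mathbb Q(\tau,t)$ in case (ii). The coefficients of $p$ lie in $\mathbb F$.

**Lemma 5.1.** *In either case, $\mathcal J$ has an eigenvalue $\lambda$ with $|\lambda|>1$, minimal polynomial $g^2p(f/g)$ over $\mathbb F$, and $\mathbb F(\lambda)\cap\mathbb R=\mathbb F$.*

*Proof.* **Instability.** The roots of $p$ are non-real exactly when

$$D:=4p(1)-\big(1-p(0)+p(1)\big)^2>0,$$

and then $4(\operatorname{Im}\mu)^2=D$.

For $t=1/2$ and $N\to\infty$, (5.4) gives

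$$1-p(0)\sim\frac{49}{16N},\qquad p(1)\sim\frac{49}{16N^2},\qquad D\sim\frac{735}{256N^2}.$$

Thus $\Phi(\mu)=\tau D+O(N^{-3})>0$ for large $N$.

For $t=1/2$ and $N=10$, we have $p(0)=69741/94700$ and $p(1)=49/1894$. Then $D>0.103-0.084>0$. At $\tau=1$,

$$\Phi(\mu)=4p(0)p(1)-(1-p(0))^2>0.076-0.070>0,$$

and $\Phi$ increases with $\tau$.

These inequalities persist for $t$ near $1/2$. So $f-\mu g$ has a root $\lambda$ with $|\lambda|>1$, and $\mu=f(\lambda)/g(\lambda)\in\mathbb F(\lambda)$.

**A non-square.** The discriminant of $f-\mu g$ is

$$\Theta=(1+\tau)^2(\mu-1)(\mu-\mu_0),\qquad \mu_0:=\Big(\frac{1-\tau}{1+\tau}\Big)^2.$$

Its norm from $\mathbb F(\mu)$ to $\mathbb F$ is $(1+\tau)^4p(1)p(\mu_0)$. We claim that this norm is not a square in $\mathbb F$.

In case (i), $\mu_0=0$. By (5.4), the norm is a nonzero rational square times $861/8$, so it is not a square.

In case (ii), regard the norm as a rational function of $t$. Since $\mathbb T$ is a line,

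$$p(\mu_0)=\mu_0(\mu_0-\alpha-\beta-c^2)+(1+\mu_0)p(0).$$

Our choice of $N$ ensures $0\le\mu_0\le\beta$. For real $t<-N$, we have $p(0)<0<p(1)$, so the norm is negative. It is therefore not the square of a real rational function.

**The field.** It follows that $\Theta$ is not a square in $\mathbb F(\mu)$. Hence $[\mathbb F(\lambda):\mathbb F]=4$, which identifies the minimal polynomial.

Suppose that $\mathbb F(\lambda)\cap\mathbb R\ne\mathbb F$. This intersection is then a real quadratic extension $\mathbb F(\sqrt e)$ with $e\in\mathbb F$, and $\mathbb F(\lambda)=\mathbb F(\mu)(\sqrt e)$. So $\Theta$ is $e$ times a square in $\mathbb F(\mu)$. Its norm is then a square in $\mathbb F$, a contradiction. ∎

### 5.2 The Arithmetic Obstruction

In case (i), let $\mathcal O\subset\mathbb F$ be the ring of rationals whose denominator is not divisible by $7$. In case (ii), let $\mathcal O$ be the ring of rational functions of $t$ over $\mathbb Q(\tau)$ with no pole at $t=-5/4$. In both cases:

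- every nonzero element of $\mathbb F$, or its inverse, lies in $\mathcal O$;
- $1/\iota\notin\mathcal O$;
- the numbers $2,\tau,N,t,\omega$ are units of $\mathcal O$.

For the last point, note that $\omega=947/8$ in case (i), and $\omega=(N-1)(N+5/8)$ at $t=-5/4$.

*Proof of Theorem 5.1.* Represent $u=(yA,Z,S,X/\sigma)$ by its twelve coordinates in the basis $I,K,E$. Whichever coordinates in (5.2) are set to zero, a step of (1.3) is a linear function of $(u,C,b/\sigma)$ with coefficients in $\mathcal O$. By induction,

$$u^k=v^k+\sigma^{-1}w^k,\qquad v^k,w^k\in\mathcal O^{12}.$$

The KKT point is $u^*=v^*+\sigma^{-1}w^*$, where $v^*=(y^*A,Z^*,S^*,0)$ and $w^*=(0,0,0,X^*)$. By (5.3), neither $v^*$ nor $w^*$ belongs to $\mathcal O^{12}$.

The matrix $\mathcal J$ has entries in $\mathcal O$. The local fixed-point equation holds for every $\sigma>0$, so both $(I-\mathcal J)v^*$ and $(I-\mathcal J)w^*$ lie in $\mathcal O^{12}$. Put $\mathcal F:=f(\mathcal J)^{12}$. Since $f(1)=\tau$, we obtain

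$$\mathcal Fv^*\equiv\tau^{12}v^*,\qquad \mathcal Fw^*\equiv\tau^{12}w^*\pmod{\mathcal O^{12}}.\tag{5.5}$$

Suppose that $\{u^k\}$ converges. Its limit is a KKT point in $\mathbb H$, hence equals $u^*$. So $u^{k+1}-u^*=\mathcal J(u^k-u^*)$ for all large $k$.

Let $\psi$ be a left eigenvector of $\mathcal J$ for $\lambda$, with entries in $\mathbb F(\lambda)$. Since $|\lambda|>1$, convergence forces

$$\psi(v^k-v^*)+\sigma^{-1}\psi(w^k-w^*)=0\tag{5.6}$$

for all large $k$.

A vector in $\mathbb F^{12}$ annihilated by $\psi$ is annihilated by all four conjugates of $\psi$. By Lemmas 2.1(a) and 5.1, it has no component along the four simple eigenvalues conjugate to $\lambda$. All other eigenvalues are roots of $f$, so the vector lies in $\ker\mathcal F$. We distinguish two cases.

*Case 1: $\sigma\notin\mathbb F$.* Since $\sigma$ is real, Lemma 5.1 gives $\sigma\notin\mathbb F(\lambda)$. Both terms in (5.6) therefore vanish, and $\mathcal F(v^k-v^*)=0$. By (5.5), $v^*\in\mathcal O^{12}$, which is false.

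*Case 2: $\sigma\in\mathbb F$.* Now $\mathcal F(u^k-u^*)=0$, and (5.5) gives

$$v^*+\sigma^{-1}w^*\in\mathcal O^{12}+\sigma^{-1}\mathcal O^{12}.$$

The vectors $v^*$ and $w^*$ have disjoint supports. If $\sigma^{-1}\in\mathcal O$, it follows that $v^*\in\mathcal O^{12}$. Otherwise $\sigma\in\mathcal O$, and multiplying by $\sigma$ gives $w^*\in\mathcal O^{12}$. Both conclusions are false.

Hence $\{u^k\}$ does not converge. ∎

**Remark 5.1.** With $N=10$, one transcendental $t$ near $1/2$ works for all algebraic $\tau\in[1,2)$ at once. This includes the value $\tau=1.618$ used in SDPAD [11].

## 6 Conclusions

We have shown that no fixed choice of penalty parameter, step-length in $(0,2)$ and block order makes the directly extended ADMM convergent on all DNN programs. The failure survives perturbations of the data and of the starting point. It occurs on a relaxation of the maximum weight clique problem. It also occurs from the zero starting point for all penalty parameters simultaneously. A guarantee for the whole class therefore requires a change in the algorithm, such as the additional $y$-update of [11].

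Our examples depend on $\tau$, which is consistent with the problem-dependent small-step results of [8]. We have not decided the case $n=2$, or the effect of changing $\sigma$ adaptively. We have also not decided convergence on other particular combinatorial families, such as the trace-and-edge formulation of Schrijver's bound [10] for the stable set problem.
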